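\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\Sym}{\mathit{Sym}}
\newcommand{\QSym}{\mathcal{Q}\mathit{Sym}}
\newcommand{\SSym}{\mathfrak{S}\mathit{Sym}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cop}{\mathrm{cop}}
\DeclareMathOperator{\word}{word}
\DeclareMathOperator{\rank}{rank}

\title[Uniqueness of the Hopf algebra of permutations]
{Uniqueness of the Malvenuto-Reutenauer\\ Hopf algebra of permutations}
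\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hopf algebras, permutations, quasi-symmetric functions, positivity,
Robinson-Schensted correspondence}
\subjclass[2020]{Primary 16T30, 05E05, 05A05}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}[c]{350pt}
\small
{\sc Abstract.}
We characterize the Malvenuto-Reutenauer Hopf algebra, together with its
fundamental basis, by axioms that do not mention permutations.
Consider a graded connected Hopf algebra with a basis whose structure
constants are non-negative integers, such that this basis and its dual each
contain a single primitive element, of degree one.
We prove that either its ranks are exponentially smaller than $n!$, or it is
the Hopf algebra of permutations.
This is a non-commutative counterpart of Zelevinsky's theorem on symmetric
functions, and it confirms a prediction of Hazewinkel.
We extend the characterization to any number of primitive elements.
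We also show that self-duality cannot replace the condition on ranks, by
building uncountably many self-dual examples from new correspondences of
Robinson-Schensted type.
\end{minipage}\vspace{16pt}

\begin{minipage}[c]{350pt}
\small
{\sc R\'esum\'e.}
Nous caract\'erisons l'alg\`ebre de Hopf de Malvenuto et Reutenauer, munie de
sa base fondamentale, par des axiomes de positivit\'e et de croissance.
C'est un analogue non commutatif du th\'eor\`eme de Zelevinsky, qui confirme
une pr\'ediction de Hazewinkel.
Nous traitons aussi le cas de plusieurs \'el\'ements primitifs.
Enfin, de nouvelles correspondances de type Robinson-Schensted fournissent une
infinit\'e non d\'enombrable d'exemples autoduaux de rangs plus petits.
\end{minipage}
\end{center}

\section*{Introduction}

The Hopf algebra $\SSym$ of Malvenuto and Reutenauer~\cite{MR95} has a
fundamental basis $\{\calF_u\}$ indexed by permutations, which are multiplied
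by shuffling and comultiplied by cutting.
Many Hopf algebras of combinatorics are derived from it and inherit their
preferred bases from this one.
Aguiar and Sottile~\cite{AS05} used the weak order to describe its
antipode, its primitive elements, and its relation to the algebra $\QSym$ of
quasi-symmetric functions.
We take up the converse question: which properties force a Hopf algebra with
a basis to be $\SSym$?

For two of its relatives there are well-known answers.
Zelevinsky~\cite{Ze81} showed that the algebra $\Sym$ of symmetric functions,
with its Schur basis, is the only positive self-adjoint Hopf algebra with one
primitive basis element.
Aguiar, Bergeron, and Sottile~\cite{ABS06} showed that $\QSym$ is terminal
among graded connected Hopf algebras with a character.
Zelevinsky's axioms imply commutativity, and $\SSym$ violates just one of
them: its self-duality pairs $\calF_u$ with $\calF_{u^{-1}}$, so that the
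bilinear form is indefinite.
Hazewinkel studied $\SSym$ from this point of view.
He proved that it is rigid~\cite{Ha07} and predicted that it is
unique~\cite[\S 2F]{Ha08}.
Rigidity for $\QSym$ was studied in~\cite{JWY19}.
Foissy~\cite{Fo12} proved that free and cofree Hopf algebras over a field of
characteristic other than $2$ are determined by their dimensions.
This identifies $\SSym$ as an abstract Hopf algebra, but does not recover its
basis.

We prove a uniqueness theorem which does.
Call a graded Hopf algebra with a basis \emph{elementary} if its structure
constants are non-negative integers and if the basis and the dual basis each
contain only one primitive element, of degree one.
The ranks of such a Hopf algebra are at most $n!$.
We show that either they are eventually bounded by $c^n\,n!$ for some $c<1$,
or the basis can be labeled by permutations, in exactly one way, so that the
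product is the shuffle and the coproduct is the cut (Theorem~\ref{T:main}).
Freeness, cofreeness, and self-duality are not among the hypotheses.
With several primitive elements, the extremal objects are the Hopf algebras of
colored permutations (Theorem~\ref{T:colored}).

Zelevinsky decomposes elements by computing their norms, which is of no use
for an indefinite form.
Fomin's dual graded graphs~\cite{Fom95}, which were attached to Hopf algebras
in~\cite{BLL12,HN07}, provide bijections with permutations, but these control
only one graded piece of the product and of the coproduct.
We develop instead a structure theory for elementary Hopf algebras in which,
as in $\SSym$ and $\QSym$, a basis element can be cut in exactly one way at
each position and the rank in degree two is $2$.
For every such $H$, the descent map factors as
\[
   \SSym\ \longrightarrow\ H\ \longrightarrow\ \QSym\,,
\]
where both maps send basis onto basis.
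The second is a morphism of Hopf algebras, and the first is a morphism of
coalgebras that respects the Pieri rule
(Theorems~\ref{T:descent} and~\ref{T:insertion}).
Thus the basis of $H$ is always the set of outputs of an insertion algorithm
on permutations.
The two extreme cases are $\QSym$, which is the only commutative one, and
$\SSym$.

Finally, we show that a hypothesis on ranks is unavoidable.
We construct a continuum of analogues of the Robinson-Schensted
correspondence.
Each yields a self-dual elementary Hopf algebra, as the classical one yields
$\Sym$ in the work of Poirier and Reutenauer~\cite{PR95}.
These are pairwise non-isomorphic, and they can agree with $\SSym$ up to any
given degree (Theorem~\ref{T:continuum}).

The proofs use only the standard facts on $\SSym$ and $\QSym$ recalled in
Section~\ref{S:perm}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
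\section{Basic definitions}

\subsection{Positive Hopf algebras}

A \emph{positive Hopf algebra} is a graded connected Hopf algebra $H$ over
$\Z$ with a distinguished basis $B=\coprod_{n\geq0}B_n$ for which the
structure constants of the product and the coproduct are non-negative.
Here $B_n$ is a finite basis of $H_n$, and $B_0=\{1\}$.
Isomorphisms of positive Hopf algebras must preserve degrees and bases.
The graded dual $H^*$ is positive, as are the Hopf algebras $H^\op$ and
$H^\cop$ with the opposite product or coproduct.
We call $H$ \emph{self-dual} if, for some degree-preserving involution
$b\mapsto\overline b$ of $B$, the map $b\mapsto\overline b{}^*$ is an
isomorphism $H\to H^*$.
Zelevinsky's setting is that in which this involution is trivial.

We compare elements of $H$ coefficient by coefficient.
An element $h\geq0$ is a sum of basis elements, its \emph{terms}, which we
count with multiplicity.
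The component of the coproduct in $H_p\otimes H_q$ is written $\Delta_{p,q}$.
A basis element $b\neq1$ is \emph{indecomposable} if it is not a term of a
product of two basis elements of positive degree.
This says that $b^*$ is primitive.

\begin{defi}
A positive Hopf algebra is \emph{elementary} if $B_1$ has a single element
$x$, and no other basis element is primitive or indecomposable.
\end{defi}

Let $H$ be elementary.
For $b\in B_n$, let $f(b)$ be the coefficient of $b$ in $x^n$, and let $g(b)$
be the coefficient of $x^{\otimes n}$ in the iterated coproduct of $b$.
By induction on $n$, these are positive integers.
Extending $g$ linearly, we have
\begin{equation}\label{E:g}
   g(hh')\ =\ \binom{p+q}{p}\,g(h)\,g(h')
   \qquad\text{for $h\in H_p$ and $h'\in H_q$.}
\end{equation}
Computing $g(x^n)$ gives the familiar identity~\cite{Fom95,BLL12}
\begin{equation}\label{E:fg}
   \sum_{b\in B_n}f(b)\,g(b)\ =\ n!\,.
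\end{equation}

\begin{prop}\label{P:gap}
Let $H$ be elementary.
Either $f(b)=g(b)=1$ for all $b\in B$, or there is a constant $c<1$ with
$\rank H_n\leq c^n\,n!$ for all large $n$.
\end{prop}

\begin{proof}
Set $G_n:=\frac1{n!}\sum_{b\in B_n}g(b)\leq1$.
Every element of $B_{p+q}$ is a term of $x^px^q$, and hence of some $bb'$ with
$b\in B_p$ and $b'\in B_q$.
By~\eqref{E:g}, $G_{p+q}\leq G_pG_q$.
If $f(b)>1$ for some $b\in B_k$, then $G_k<1$, and
$\frac1{n!}\rank H_n\leq G_n\leq G_k^{\lfloor n/k\rfloor}$.
If $g(b)>1$ for some $b$, apply this to $H^*$.
\end{proof}

\subsection{Permutations and quasi-symmetric functions}\label{S:perm}

We follow the conventions of~\cite{AS05}, but work over $\Z$.
For $w\in\frakS_n$, let $w[i,j]$ be the permutation whose entries are in the
same relative order as $w_i,\dotsc,w_j$.
Then
\[
   \Delta(\calF_w)\ =\ \sum_{p=0}^n\calF_{w[1,p]}\otimes\calF_{w[p+1,n]}\,.
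\]
For $u\in\frakS_p$ and $v\in\frakS_q$, the product $\calF_u\calF_v$ is the sum
of those $\calF_w$ for which the $p$ smallest entries of $w\in\frakS_{p+q}$
are ordered as in $u$ and the $q$ largest as in $v$.
The form $\langle\calF_u,\calF_v\rangle=\delta_{u,v^{-1}}$ is a Hopf pairing,
so $\SSym$ is elementary and self-dual~\cite{MR95}.
The \emph{complement} $\kappa$, which replaces each entry $w_i$ by
$n{+}1{-}w_i$, preserves the coproduct and reverses the product.

We record the descent set of $w$ as a word, $\word(w)$, whose $i$th letter is
$\sa$ if $w_i<w_{i+1}$ and is $\sd$ otherwise.
Accordingly, we index the fundamental basis $\{F_W\}$ of $\QSym$ in degree
$n\geq1$ by words $W$ of length $n{-}1$.
The descent map $\calF_w\mapsto F_{\word(w)}$ is a morphism of Hopf algebras,
$\QSym$ is commutative, and
\[
   \Delta(F_W)\ =\ 1\otimes F_W+F_W\otimes1+\sum_{W=UzV}F_U\otimes F_V\,,
\]
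where $z$ denotes a letter.
An element is therefore primitive exactly when changing one letter always
changes the sign of the coefficient.
So the primitive elements of degree $n$ are the multiples of
$M_n:=\sum_W\pm F_W$, where the sign is given by the \emph{parity} of $W$,
that of its number of letters $\sd$.

Let $W$ have length $m{-}1$.
Set $W^{(1)}:=\sd W$ and $W^{(m+1)}:=W\sa$.
For $2\leq j\leq m$, let $W^{(j)}$ be obtained by replacing the letter of $W$
in position $j{-}1$ by $\sa\sd$.
Inserting a new largest entry at position $j$ of a permutation with word $W$
produces the word $W^{(j)}$.
This gives the Pieri rule
\begin{equation}\label{E:pieri}
   F_W\cdot x\ =\ \sum_{j=1}^{m+1}F_{W^{(j)}}\,.
\end{equation}
\emph{The words $W^{(j)}$ are distinct, and they are all the words of length
$m$ that contain $W$ as a subword} (that is, as a subsequence).
Indeed, such a word has a unique run which, when shortened, yields $W$, and we
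may shorten a run of $\sa$'s at its right end and a run of $\sd$'s at its left
end.

\begin{lemm}\label{L:parity}
A product $F_UF_V$ of degree $n\geq4$ omits at least one word of each parity.
\end{lemm}

\begin{proof}
We have $F_UF_V\leq F_Ux^q$, where $q$ is the degree of $F_V$.
Thus every word that occurs contains $U$, and likewise $V$.
Suppose that all words of one parity occur.
If $\sa^{n-1}$ is one of them, then so is $\sd\sd\sa^{n-3}$.
But then $U$ and $V$ have no $\sd$, and a shuffle of two increasing sequences
has no two consecutive descents.
In the same way, $\sd^{n-1}$ is not one of them.
So the parity is odd and $n$ is odd, and both $\sd\sa^{n-2}$ and
$\sa\sd^{n-2}$ occur.
Their common subwords have length at most $1$.
This forces $n\leq4$, a contradiction.
\end{proof}

\subsection{Fundamental Hopf algebras}

In an elementary Hopf algebra, $g$ is identically $1$ on $B$ if and only if
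each $\Delta_{p,q}(b)$, for $b\in B_{p+q}$, is a single tensor $b'\otimes b''$
of basis elements.

\begin{defi}
An elementary Hopf algebra is \emph{fundamental} if $g(b)=1$ for all $b\in B$
and $B_2$ has two elements.
\end{defi}

Besides $\SSym$ and $\QSym$, examples include the quotients of $\SSym$ indexed
by standard tableaux~\cite{PR95} and by planar binary trees~\cite{LR98,AS06}.
Many more arise from equivalence relations on
permutations~\cite{Re05,HN07,NRT09,Ta25}.
The definition does not assume any relation to permutations.

Let $H$ be fundamental and $b\in B_n$.
The \emph{window} $b[i,j]$ is the middle factor of the component of the
iterated coproduct of $b$ in degrees $(i{-}1,\,j{-}i{+}1,\,n{-}j)$.
By coassociativity, a window of a window of $b$ is the expected window of $b$.
Set $Rb:=b[1,n{-}1]$ and $Lb:=b[2,n]$, and extend $R$ and $L$ linearly.

By~\eqref{E:fg}, $x^2$ is the sum of the two elements of $B_2$.
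An \emph{orientation} of $H$ is a naming of these as $\sa$ and $\sd$.
Given an orientation, let $\word(b)$ be the word whose $i$th letter is
$b[i,i{+}1]$.

Since $x$ is primitive, for $c\in B_m$ and $1\leq k\leq m$ we have the
\emph{cut rule}
\begin{equation}\label{E:cut}
\begin{split}
   \Delta_{k,m+1-k}(cx)\ =\ {}&c[1,k]\otimes\bigl(c[k{+}1,m]\,x\bigr)\\
      &+\ \bigl(c[1,k{-}1]\,x\bigr)\otimes c[k,m]\,,
\end{split}
\end{equation}
where an empty window is $1$.
Its extreme cases are
\begin{equation}\label{E:RL}
   R(cx)\ =\ c+(Rc)x\qquad\text{and}\qquad L(cx)\ =\ c+(Lc)x\,.
\end{equation}
Both $H^\op$ and $H^\cop$ are fundamental.
Passing to $H^\cop$ reverses words and exchanges $R$ with $L$.
We refer to this as \emph{mirror symmetry}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Structure of fundamental Hopf algebras}

Throughout this section, $H$ is a fundamental Hopf algebra.

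\subsection{The descent map of $H$}

\begin{thm}\label{T:descent}
For either orientation, the map $\calD\colon H\to\QSym$ given by
$b\mapsto F_{\word(b)}$ is a morphism of Hopf algebras.
\end{thm}

\begin{proof}
It is a morphism of coalgebras by construction.
We prove that $\calD(bb')=\calD(b)\calD(b')$ for basis elements of positive
degree, by induction on the total degree $n$.
The case $n=2$ is clear.
By the induction hypothesis, the difference of the two sides is primitive, so
\[
   \calD(bb')\ =\ \calD(b)\calD(b')+kM_n
\]
for some integer $k$.
The left side is non-negative.
If $k\neq0$, then $\calD(b)\calD(b')$ must contain all words of one parity.
Lemma~\ref{L:parity} settles the case $n\geq4$.

Let $n=3$.
Passing to $H^\op$ or changing the orientation if necessary, we may assume
that the product is $\sa x$.
We have $F_{\sa}\,x=F_{\sa\sa}+F_{\sa\sd}+F_{\sd\sa}$.
If $k\neq0$, then positivity gives $\calD(\sa x)=2F_{\sa\sa}+F_{\sd\sd}$.
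Let $c$ be a term of $\sa x$ with word $\sa\sa$.
By~\eqref{E:RL}, $R(cx)=L(cx)=c+\sa x$, which involves only the words $\sa\sa$
and $\sd\sd$.
So each term of $cx$ has word $\sa\sa\sa$ or $\sd\sd\sd$.
This is impossible, as $\Delta_{2,2}(cx)=\sa\otimes x^2+x^2\otimes\sa$ contains
$\sa\otimes\sd$.
\end{proof}

The proof had to use degree $4$ to determine degree $3$.
For instance, the Grothendieck groups of the symmetric groups in
characteristic $3$ satisfy our axioms through degree $3$, and there
$\calD(\sa x)=2F_{\sa\sa}+F_{\sd\sd}$.

By Theorem~\ref{T:descent} and~\eqref{E:pieri}, for $c\in B_m$ the $m{+}1$
terms of $cx$ have distinct words.
Let $\iota_j(c)$ be the one with word $\word(c)^{(j)}$, and set
$\iota_1(1):=x$.
In $\SSym$, the map $\iota_j$ inserts a new largest entry at position $j$.

\subsection{Critical elements and their types}

We need to know whether the maps $\iota_j$ are compatible with windows.
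The following notion isolates the only possible obstruction.

\begin{defi}
A basis element $c\neq1$ is \emph{right critical} if it is not a term of
$(Rc)x$.
By~\eqref{E:RL}, there is then exactly one term $c^+$ of $cx$ with $Rc^+=c$.
The last letter of $\word(c^+)$ is the \emph{right type} of $c$.

Likewise, $c$ is \emph{left critical} if it is not a term of $(Lc)x$.
There is then exactly one term ${}^+c$ of $cx$ with $L({}^+c)=c$, and the
first letter of its word is the \emph{left type} of $c$.
\end{defi}

For instance, $231$ is right critical in $\SSym$, and $231^+=2314$ ends with
an ascent.
In $\SSym^\op$ we have $231^+=3421$, which ends with a descent.
We will show that these two behaviors cannot be mixed in one Hopf algebra, by
placing critical elements side by side.

Let $b\in B_p$ and $c\in B_q$ with $p,q\geq1$, and let $z$ be a letter.
A \emph{$z$-join} of $(b,c)$ is an element $h\in B_{p+q}$ with
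$\Delta_{p,q}(h)=b\otimes c$ and $h[p,p{+}1]=z$.

\begin{lemm}\label{L:join}
\begin{enumerate}
\item[(i)] Let $b$ be right critical and a term of $b_0x$, where $b_0\in B$.
  If $(b_0,c)$ has a $z$-join, then so does $(b,c)$.
\item[(ii)] For every basis element $b\neq1$ and every letter $z$, both
  $(b,x)$ and $(x,b)$ have $z$-joins.
  Thus $b$ may be extended on either side by any given word.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) Let $b\in B_p$ and $c\in B_q$, and let $h_0$ be a $z$-join of $(b_0,c)$.
By the cut rule with $k=p$, some term $h$ of $h_0x$ has
$\Delta_{p,q}(h)=b\otimes c$.
As $b$ is right critical, $h[1,p{-}1]=Rb$ differs from $h_0[1,p{-}1]=b_0$.
So in the cut rule with $k=p{-}1$, the term $h$ contributes to the second
summand.
This gives $h[p,p{+}1]=h_0[p{-}1,p]=z$.

(ii) Suppose that $b$ is not right critical.
Then every term of $b+(Rb)x$ with the same word as $b$ is equal to $b$.
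By~\eqref{E:RL}, the term of $bx$ with word $\word(b)z$ is a $z$-join of
$(b,x)$.
If $b$ is right critical, then it is a term of some $b_0x$ because
$f(b)>0$, and we use (i) and induction on the degree.
Mirror symmetry gives the statement for $(x,b)$.
\end{proof}

\begin{lemm}\label{L:types}
Let $b$ be right critical of type $s$, and let $c$ be left critical of type
$s'$.
If $(b,c)$ has a $z$-join, then $z\in\{s,s'\}$.
\end{lemm}

\begin{proof}
Let $b\in B_p$ and $c\in B_q$, and let $h$ be a $z$-join.
By the cut rule with $k=p$, some term $t$ of $hx$ has
$\Delta_{p,q+1}(t)=b\otimes{}^+c$.
Then $\Delta_{p+1,q}(t)=t[1,p{+}1]\otimes c$, and this is a term of
\[
   \Delta_{p+1,q}(hx)\ =\ h[1,p{+}1]\otimes(Lc)x\ +\ bx\otimes c\,.
\]
Since $c$ is left critical, $t[1,p{+}1]$ is a term of $bx$, and so it equals
$b^+$.
Hence $\word(t)=\word(b)\,s\,s'\word(c)$.
This word contains $\word(h)=\word(b)\,z\word(c)$, and the lemma follows by
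counting the letters $z$.
\end{proof}

If $\calD$ is an isomorphism, there are no critical elements.
Otherwise there is a least degree in which two distinct basis elements have
the same word.
We call it the \emph{critical degree}.

\begin{prop}\label{P:orientation}
Suppose that $\calD$ is not an isomorphism.
Then there are right critical and left critical elements in the critical
degree.
There is exactly one orientation for which every right type is $\sa$ and every
left type is $\sd$.
\end{prop}

\begin{proof}
Let $m$ be the critical degree, and let $b\neq b'$ in $B_m$ have the same
word.
Then $Rb=Rb'$, and only one term of $(Rb)x$ has that word.
So one of the two, say $b$, is right critical.
Let $s$ be its type, and choose $b_0\in B_{m-1}$ such that $b$ is a term of
$b_0x$.

Let $c$ be any left critical element, and let $z$ be the letter other than
$s$.
Extend $c$ on the left by the word $\word(b_0)z$.
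Since $b_0$ is determined by its word, the result is a $z$-join of $(b_0,c)$.
By Lemma~\ref{L:join}(i), $(b,c)$ has a $z$-join, and by Lemma~\ref{L:types},
the left type of $c$ is $z$.

By mirror symmetry, $B_m$ contains a left critical element, and every right
type differs from its left type $z$.
So every right type is $s$, and we must take $s=\sa$.
\end{proof}

From now on we use this orientation, or either one if $\calD$ is an
isomorphism.

\subsection{The insertion map $\varphi\colon\SSym\to H$}

\begin{thm}\label{T:insertion}
There are surjections $\varphi\colon\frakS_n\to B_n$ that preserve words, and
whose linear extension $\varphi\colon\SSym\to H$ is a morphism of coalgebras
with
\begin{equation}\label{E:phi}
   \varphi(hx)\ =\ \varphi(h)\,x\qquad\text{for all $h\in\SSym$.}
\end{equation}
Unless $H\cong\QSym$, this is the only graded morphism of coalgebras that
sends basis elements to basis elements and satisfies~\eqref{E:phi}.
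\end{thm}

\begin{proof}
We claim that for $c\in B_m$ with $m\geq1$, and for $1\leq j\leq m$,
\begin{equation}\label{E:iota}
\begin{aligned}
   R\,\iota_j(c)\ &=\ \iota_j(Rc)\,,&\qquad R\,\iota_{m+1}(c)\ &=\ c\,,\\
   L\,\iota_{j+1}(c)\ &=\ \iota_j(Lc)\,,&\qquad L\,\iota_1(c)\ &=\ c\,.
\end{aligned}
\end{equation}
These hold for permutations, so in each identity the two sides have the same
word.
By~\eqref{E:RL}, the lists
\[
   R\iota_1(c),\dotsc,R\iota_m(c),R\iota_{m+1}(c)
   \quad\text{and}\quad
   \iota_1(Rc),\dotsc,\iota_m(Rc),c
\]
agree up to order.
The only repeated word in the second list is that of $c$, which is shared by
one $\iota_r(Rc)$.
So the lists agree, except perhaps for an exchange of the entries in positions
$r$ and $m{+}1$.
If $c$ is not right critical, these two entries are equal.
If it is, then its type is $\sa$, which says that $R\iota_{m+1}(c)=c$.
This proves the first line of~\eqref{E:iota}.
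The second follows in the same way, as left types are $\sd$.

Every non-empty permutation is $\iota_j(u)$ for a unique $j$ and $u$.
Define $\varphi$ recursively by $\varphi(\iota_j(u)):=\iota_j(\varphi(u))$.
It preserves words and satisfies~\eqref{E:phi}.
It is surjective because $\varphi(x^n)=x^n$.
By~\eqref{E:iota} and induction, it commutes with $R$ and $L$, and so it is a
morphism of coalgebras.

Let $\varphi'$ be another map as in the last assertion.
It sends $12$ and $21$ to the two elements of $B_2$, and so it defines an
orientation.
For that orientation, $\varphi'$ preserves words, and hence commutes with every
$\iota_j$.
As it is surjective, \eqref{E:iota} holds for that orientation, which is
therefore the one in Proposition~\ref{P:orientation}.
Thus $\varphi'=\varphi$.
\end{proof}

\begin{coro}
The dual algebra $H^*$ is a subalgebra of $\SSym^*$, and its basis consists of
the sums over the blocks of a partition of the descent classes.
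The block indexed by $b$ has $f(b)$ elements.
\end{coro}

\begin{rem}
We do not know whether $\varphi$ is multiplicative for every fundamental Hopf
algebra.
We prove this below in the two extreme cases.
\end{rem}

\subsection{The commutative case}

The next result is a step in the proof of the main theorem.
It is also an axiomatic relative of a conjecture of Tang on permutation
statistics~\cite{Ta25}.

\begin{thm}\label{T:central}
If $x$ is central in $H$, then $\calD\colon H\to\QSym$ is an isomorphism.
\end{thm}

\begin{proof}
Suppose not, and let $m$ be the critical degree.
Choose $b\in B_m$ right critical and $c\in B_m$ left critical.
Extend $b$ on the right by $\sd^m$ and $c$ on the left by $\sa^m$, obtaining
elements $b'$ and $c'$ of degree $p:=2m$.

We first show that
\begin{equation}\label{E:notterm}
   b'\text{ is not a term of }b'[1,p{-}j]\,x^j\qquad\text{for }1\leq j\leq m\,.
\end{equation}
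Otherwise $b'$ is a term of $ex$, for some term $e$ of $b'[1,p{-}j]\,x^{j-1}$.
The word of $e$ is obtained from $\word(b)\sd^m$ by deleting a letter, and it
contains $\word(b)\sd^{m-j}$.
The deleted letter can be neither an $\sa$ nor a $\sd$ to the left of an
$\sa$, so $\word(e)=\word(b)\sd^{m-1}$.
Thus $b'=\iota_r(e)$, where $r{-}1$ is the position of the last $\sa$ in
$\word(b)$, and $r=1$ if there is none.
As $r\leq m$, the identities~\eqref{E:iota} give $b=\iota_r(e[1,m{-}1])$.
But $e[1,m{-}1]$ has the same word as $Rb$, and so equals it.
This contradicts the choice of $b$ and proves~\eqref{E:notterm}.

Next, let $t$ be a term of $b'x^p$ with $\Delta_{p,p}(t)=b'\otimes c'$.
We claim that $t[p,p{+}1]=\sa$.
Write $b'=\varphi(u)$.
Then $t=\varphi(w)$ for some term $\calF_w$ of $\calF_ux^p$.
Let $j$ be the number of entries larger than $p$ among $w_1,\dotsc,w_p$.
Applying $\varphi$ to the two halves of $w$ shows that $b'$ is a term of
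$b'[1,p{-}j]\,x^j$ and that $c'$ is a term of $b'[p{-}j{+}1,p]\,x^{p-j}$.
If $j>m$, then $\word(c')=\sa^m\word(c)$ contains $\sd^m$, which is absurd as
$\word(c)$ has length $m{-}1$.
By~\eqref{E:notterm}, $j=0$.
So $w_p<w_{p+1}$, as claimed.

By mirror symmetry, with the names $\sa$ and $\sd$ exchanged, every term $t$
of $c'x^p$ with $\Delta_{p,p}(t)=b'\otimes c'$ has $t[p,p{+}1]=\sd$.
Now $\Delta(b'c')\geq b'\otimes c'$, so some term $t$ of $b'c'$ has
$\Delta_{p,p}(t)=b'\otimes c'$.
Since $b'c'\leq b'x^p$ and $b'c'\leq x^pc'=c'x^p$, we have a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Uniqueness of $\SSym$}

\subsection{One primitive element}

Theorem~\ref{T:insertion} applies both to $H$ and to $H^\op$.
The following lemma compares the two labelings that result.

\begin{lemm}\label{L:aut}
Let $\theta$ be a family of bijections $\frakS_n\to\frakS_n$ that commutes
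with $R$ and $L$.
Then $\theta$ is the identity or the complement $\kappa$.
\end{lemm}

\begin{proof}
For $u\in\frakS_n$, let $\rho u:=(u_2,\dotsc,u_n,u_1)$.
A permutation $w\in\frakS_{n+1}$ is determined by $u=Rw$, by $v=Lw$, and by
the relative order of $w_1$ and $w_{n+1}$.
Both orders are possible exactly when no other entry has a value between these
two.
So a pair $(u,v)$ arises from two permutations $w$ if and only if $v=\rho u$.
It follows that $\theta$ commutes with $\rho$.

After composing with $\kappa$ if necessary, $\theta$ is the identity on
$\frakS_2$.
Let $n\geq3$ and suppose that it is the identity on $\frakS_{n-1}$.
For $u\in\frakS_n$ and all $k$, we have
$L\rho^k\theta u=\theta L\rho^ku=L\rho^ku$.
Thus $u$ and $\theta u$ induce the same order on any $n{-}1$ positions, and in
particular on any two.
Hence $\theta u=u$.
\end{proof}

\begin{thm}\label{T:main}
Let $H$ be an elementary Hopf algebra.
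Then exactly one of the following holds.
\begin{enumerate}
\item[(i)] There is a constant $c<1$ with $\rank H_n\leq c^n\,n!$ for all
  large $n$.
\item[(ii)] There is an isomorphism of graded Hopf algebras $\SSym\to H$ that
  carries the fundamental basis onto $B$.
\end{enumerate}
The isomorphism in {\rm(ii)} is unique.
In particular, $\SSym$ is the only elementary Hopf algebra with ranks $n!$.
\end{thm}

\begin{proof}
Suppose that (i) fails.
By Proposition~\ref{P:gap} and~\eqref{E:fg}, $H$ is fundamental and
$\#B_n=n!$.
So the map $\varphi$ of Theorem~\ref{T:insertion} is bijective.
The same theorem for $H^\op$ gives a second isomorphism of coalgebras
$\psi\colon\SSym\to H$ that preserves the bases, with $\psi(hx)=x\,\psi(h)$.

By Lemma~\ref{L:aut}, $\psi=\varphi$ or $\psi=\varphi\kappa$.
In the first case $x$ is central, and Theorem~\ref{T:central} gives
$\rank H_3=4$, which is false.
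So $\psi=\varphi\kappa$.
As $\kappa$ reverses products, $\varphi(xh)=x\,\varphi(h)$ for all $h$.

Let $u\in\frakS_p$ and $v\in\frakS_q$.
By positivity,
\begin{align*}
   \varphi(u)\varphi(v)\ &\leq\ \varphi(u)\,x^q\ =\ \varphi(\calF_u\,x^q)\,,\\
   \varphi(u)\varphi(v)\ &\leq\ x^p\,\varphi(v)\ =\ \varphi(x^p\,\calF_v)\,.
\end{align*}
The elements $\calF_ux^q$ and $x^p\calF_v$ have no repeated terms, and their
common terms are those of $\calF_u\calF_v$.
Therefore $\varphi(u)\varphi(v)\leq\varphi(\calF_u\calF_v)$.
Both sides have $\binom{p+q}{p}$ terms by~\eqref{E:g}, so they are equal.
Uniqueness is part of Theorem~\ref{T:insertion}.
\end{proof}

For $H=\SSym$, the uniqueness of the isomorphism is the rigidity studied by
Hazewinkel~\cite{Ha07}.
We record two consequences.
The first makes no mention of ranks.

\begin{coro}
Let $H$ be a self-dual positive Hopf algebra with $\rank H_1=1$, in which
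$\Delta_{p,q}(b)$ is a single tensor of basis elements for all $p$, $q$, and
$b\in B_{p+q}$.
Then $H\cong\SSym$.
\end{coro}

\begin{proof}
No basis element of degree at least $2$ is primitive, and by self-duality none
is indecomposable.
Moreover, $g(b)=1$ and $f(b)=g(\overline b)=1$ for all $b$.
\end{proof}

The second says that the fundamental basis is intrinsic to $\SSym$.
The same is then true of the monomial basis of~\cite{AS05}, since the labeling
by permutations is unique.

\begin{coro}
A homogeneous basis of $\SSym\otimes\Q$ whose integer span is an elementary
Hopf algebra is the image of the fundamental basis under a unique graded Hopf
automorphism.
\end{coro}

\subsection{Several primitive elements}

Let $C$ be a set of \emph{colors}, each with a positive degree and with
finitely many in each degree.
Write $C(t):=\sum_{i\in C}t^{\deg i}$.
The Hopf algebra $\SSym_C$ has a basis of permutations with a color attached
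to each entry (see~\cite{BH08}).
Its product and coproduct are those of $\SSym$, with entries keeping their
colors.
It is graded by the total degree of the colors.

\begin{thm}\label{T:colored}
Let $H$ be a positive Hopf algebra whose primitive basis elements are the same
as its indecomposable basis elements.
Let $\{x_i\mid i\in C\}$ be these elements, with $\deg i:=\deg x_i$.
Then, coefficient by coefficient,
\[
   \sum_{n\geq0}\rank H_n\;t^n\ \leq\ \sum_{k\geq0}k!\,C(t)^k\,,
\]
and the two series are equal if and only if $H\cong\SSym_C$.
\end{thm}

\begin{proof}
Let $f(b)$ be the sum of the coefficients of $b$ in all products
$x_{i_1}\dotsb x_{i_k}$, and define $g(b)$ dually.
These are positive, by induction on the degree.
As the $x_i$ are primitive and indecomposable, $g(x_{i_1}\dotsb x_{i_k})=k!$.
So the right side is $\sum_bf(b)g(b)\,t^{\deg b}$, which proves the inequality.
Equality holds for $\SSym_C$.

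Suppose that equality holds for $H$, so that $f=g=1$ on $B$.
Each $b$ is a term of exactly one product of the $x_i$, and we regrade $H$ by
the number of factors.
As before, each $\Delta_{p,q}(b)$ is a single tensor, so $b$ has windows.
Its windows of degree one are its \emph{colors}.
The cut rule holds for each $x_i$, and the terms of the powers of $x_i$ span a
fundamental Hopf algebra.
By Theorem~\ref{T:main}, we may assume that $\#C\geq2$.

\smallskip\noindent\emph{Step 1: words.}
For $i\neq j$, the two terms of $x_ix_j$ have colors $(i,j)$ and $(j,i)$.
Write them as $i\sa j$ and $j\sd i$.
For each $i$, choose an orientation by writing the terms of $x_i^2$ as
$i\sa i$ and $i\sd i$.
Each basis element now has a \emph{colored word}, in which its colors
alternate with letters.
We claim that, for suitable orientations, the terms of $cx_i$ always have the
words $\word(c)^{(j)}$, with the color $i$ inserted at position $j$.

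We induct on the degree $n$ of $cx_i$, as in Theorem~\ref{T:descent}.
For each sequence of colors, the discrepancy is a multiple of $M_n$.
It vanishes for $n\geq4$ by Lemma~\ref{L:parity}.
For $n=3$ it vanishes unless $\sa\sd$ and $\sd\sa$ are expected with the same
colors, that is, unless $c=i\sa j$ or $c=j\sd i$ for some $j$.
The case $j=i$ is Theorem~\ref{T:descent}.
For $j\neq i$, the two terms in question have words $\{\sa\sd,\sd\sa\}$ or
$\{\sa\sa,\sd\sd\}$.
Changing the orientation of the color $i$ exchanges these two possibilities,
and does not affect those for other colors.
So it suffices to show that the same possibility occurs for $j\sd i$ and for
$i\sa k$, whenever $j,k\neq i$.

By the cases already settled, $(i\sa k)\,x_j$ has a term $h$ with colored word
$j\sd i\sa k$.
We have
\[
   \Delta_{2,2}(hx_i)\ =\ (j\sd i)\otimes x_kx_i\ +\ x_jx_i\otimes(i\sa k)\,.
\]
So $hx_i$ has two terms with colors $(j,i,i,k)$, and in each of them the first
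and last letters agree.
Applying $R$ and $L$ gives the two terms in question for $j\sd i$ and for
$i\sa k$, respectively.
This proves the claim.

\smallskip\noindent\emph{Step 2: insertion.}
For $c\in B_m$, Step 1 labels the terms of $cx_i$ as $\iota^i_j(c)$.
We verify~\eqref{E:iota} for these maps.
As in Theorem~\ref{T:insertion}, the first line can fail only if $c$ is not a
term of $(Rc)x_i$ but has the same colored word as one.
In that case the last color of $c$ is $i$.
Let $c^+$ be the term of $cx_i$ with $Rc^+=c$, and let $s$ be its last letter.
We must show that $s=\sa$.

Choose $k\neq i$ and set $h:=\iota^k_{m+1}(c)$.
Then $Rh=c$, because the last color of $c$ is not $k$.
By~\eqref{E:RL}, some term $t$ of $hx_i$ has $Rt=c^+$, and its last two colors
are $(i,k)$.
Since $t[1,m]=c$ is not a term of $(Rc)x_i$, the cut rule shows that
$t[m{+}1,m{+}2]$ is a term of $x_kx_i$, namely $i\sd k$.
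Thus $\word(t)=\word(c)\,s\,\sd$.
This contains $\word(h)=\word(c)\,\sa$, so $s=\sa$.
The second line of~\eqref{E:iota} follows by mirror symmetry, with $\sa$ and
$\sd$ exchanged.

We obtain a morphism of coalgebras $\varphi\colon\SSym_C\to H$ that sends
basis elements to basis elements, with $\varphi(hx_i)=\varphi(h)x_i$.
It is bijective because $f=1$.

\smallskip\noindent\emph{Step 3: products.}
Let $\psi$ be the corresponding map for $H^\op$, so that $\psi\kappa$ commutes
with left multiplication by each $x_i$.
The bijection $\theta:=\varphi^{-1}\psi\kappa$ commutes with $R$ and $L$,
preserves colors, and fixes $x_ix_k$.
Hence it fixes the basis elements of degree two with distinct colors.

Two colored permutations $u,v$ with $Lu=Rv$ are of the form $(Rw,Lw)$ for two
different $w$ exactly when $v=\rho u$ after forgetting colors.
Taking $u$ with colors $(i,i)$ and $v$ with colors $(i,k)$ shows that $\theta$
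is the identity in degree two.
The induction in Lemma~\ref{L:aut}, with colors rotated along with the
entries, now shows that $\theta$ is the identity.
So $\varphi$ commutes with multiplication by each $x_i$ on both sides.
We conclude as in Theorem~\ref{T:main}, replacing $x^p$ and $x^q$ by the
products of the $x_i$ that contain $\calF_u$ and $\calF_v$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Other self-dual Hopf algebras}

In view of Zelevinsky's theorem and Theorem~\ref{T:main}, one might expect
$\Sym$ and $\SSym$ to be the only self-dual elementary Hopf algebras.
We show that there are uncountably many more.

\subsection{Correspondences of Robinson-Schensted type}

A Knuth relation exchanges two adjacent entries that are the least and the
greatest in a window of three positions.
We use longer windows.
Fix a set $N$ of positive integers.
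A \emph{site} of a permutation is an interval of positions whose word is
\[
   \sd\sd\;\sa^k\;T\;\sa\;\sd\sd\,,\qquad\text{where $k\in N$ and
   $T\in\{\sa\sd\sa,\ \sd\sa\sd\}$.}
\]
Its \emph{center} is the pair of adjacent positions compared by the middle
letter of $T$.
If the entries at the center are the least and the greatest of the site, a
\emph{move} exchanges them.
This replaces $T$ by the other choice and changes no other letter.
For instance, if $1\in N$, there is a move
\[
   (4,3,2,5,\mathbf{10},\mathbf{1},6,9,8,7)\ \longleftrightarrow\
   (4,3,2,5,\mathbf{1},\mathbf{10},6,9,8,7)\,.
\]
A \emph{dual move} is a move performed on the inverse permutation.
The equivalence classes generated by moves, by dual moves, and by both are
called \emph{classes}, \emph{dual classes}, and \emph{cells}.

\begin{prop}\label{P:RS}
A class and a dual class in the same cell have exactly one permutation in
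common.
\end{prop}

\begin{proof}
We first check that the factor $T$ of one site is disjoint from the word of
any other site.
Each $\sd$ in $T$ has an $\sa$ on both sides, so $T$ meets no factor $\sd\sd$.
If $T$ meets the word of a second site, it therefore lies between the two
factors $\sd\sd$ of that site.
These are then the nearest factors $\sd\sd$ on either side of $T$, and the two
sites coincide.

Thus a move destroys no site and, being reversible, creates none.
The elements of a class are obtained from any one of them by exchanging the
entries at the centers of some set of sites, and this set can be read from the
word.
So the elements of a class have distinct words.

A dual move exchanges two values $j$ and $j{+}1$ between which the values
$j{-}1$ and $j{+}2$ are located.
It therefore preserves the positions of the least and the greatest entry in
every interval of positions.
In particular, it preserves the word, so a class and a dual class have at most
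one common element.

It also follows that a dual move preserves the set of available moves and, by
symmetry, a move preserves the set of available dual moves.
As moves act on positions and dual moves on values, they commute.
So any two elements of a cell are connected by a sequence of moves followed by
a sequence of dual moves, and a common element exists.
\end{proof}

Permutations thus correspond to pairs consisting of a class and a dual class
in the same cell.
These play the roles of the two tableaux and of their common shape.

\subsection{The Hopf algebra of cells}

\begin{thm}\label{T:continuum}
For each set $N$ of positive integers, the cells form the basis of a self-dual
elementary Hopf algebra $H(N)$, which is a quotient of a Hopf subalgebra of
$\SSym$.
It coincides with $\SSym$ in degrees less than $9+\min N$.
Distinct sets $N$ give distinct sequences of ranks.
\end{thm}

\begin{proof}
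Let $K\subseteq\SSym$ be spanned by the sums
$\calF_P:=\sum_{w\in P}\calF_w$ over the classes $P$.
The argument used for the Knuth relations~\cite{PR95,HN07} shows that $K$ is a
Hopf subalgebra, as follows.
Restrict both sides of a move to an interval of values.
If one of the exchanged entries is lost, the two restrictions are equal.
Otherwise the whole site survives, and they differ by a move.
So the coefficient of $\calF_w$ in $\calF_P\calF_{P'}$ depends only on the
class of $w$.
Next, a move in $w[1,p]$ or in $w[p{+}1,n]$ lifts to a move in $w$ that leaves
the other window unchanged.
So the coefficient of $\calF_u\otimes\calF_v$ in $\Delta(\calF_P)$ depends
only on the classes of $u$ and $v$.
Hence $K$ is a positive Hopf algebra.

We have $\langle\calF_P,\calF_{P'}\rangle=\#\bigl(P\cap(P')^{-1}\bigr)$.
By Proposition~\ref{P:RS}, this is $1$ if the cells of $P$ and $P'$ are
inverse to each other, and it is $0$ otherwise.
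So the radical $I$ of the pairing on $K$ is spanned by the differences
$\calF_P-\calF_{P'}$ of classes in the same cell, and the induced form on
$K/I$ is unimodular.
As the radical of a Hopf pairing, $I$ is a Hopf ideal.
The quotient $H(N):=K/I$ is positive with a basis of cells, and it is
self-dual under inversion.
Every cell is a term of a power of $x$, so only $x$ is indecomposable.
By self-duality, $H(N)$ is elementary.

A site with parameter $k$ occupies $k{+}9$ positions, which gives the second
assertion.
For the third, let $k$ be the least integer that lies in exactly one of $N$
and $N'$, say in $N$, and set $n:=k{+}9$.
In $\frakS_n$, every move for $N'$ is a move for $N$.
Choose $w\in\frakS_n$ which is itself a site for $N$ and has the entries $n$
and $1$ at its center.
No permutation with the same word has a site for $N'$.
So the word is constant on the cell of $w$ for $N'$, but not on its cell for
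$N$.
Therefore $\rank H(N)_n<\rank H(N')_n$.
\end{proof}

In particular, no finite number of homogeneous components determines $\SSym$
among self-dual elementary Hopf algebras.
By Theorem~\ref{T:main}, its rate of growth does.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
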